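\documentclass{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fs}{\mathfrak s}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bm}{\mathbf m}
\newcommand{\bL}{\mathbf L}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[GIG random matrices and transport in a Yang-Baxter lattice]{GIG random matrices\\ and\\ normal and anomalous transport in a Yang-Baxter lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix version of the Yang-Baxter map $H_{III,B}^{(\alpha,\beta)}$, see \cite{LW24,LPW}, preserves independence of GIG random matrices. Applied in every square of $\Z^2$, it produces a stationary random solution of a matrix equation of discrete Korteweg de Vries type. We study how this deterministic system transports two matrix valued conserved quantities, a staggered charge and the energy. We prove that: (i) the staggered charge diffuses, and its height function, divided by $N^{1/4}$, converges to an explicit non-commutative analogue of the iterated Brownian motion; (ii) the traceless part of the energy has zero Drude weight, and yet, for generic parameters, its Green-Kubo sum diverges at least like $\sqrt N$; (iii) for an arbitrary bijection preserving a product measure, the height functions divided by $N^{1/2}$ converge to Gaussian L\'evy-Chentsov fields.
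\end{abstract}
\maketitle

\section{{\bf INTRODUCTION}}
Fix $r\ge2$. Let $\Omega$ be the space of real symmetric $r\times r$ matrices with $\langle x,y\rangle=\tr(xy)$, and let $\Omega_+$ be its positive definite cone. We write $|\cdot|$ for the Hilbert-Schmidt norm and $\hat x=x-\frac{\tr x}{r}I$ for the traceless part of $x$. For $\lambda\in\R$ and $a,b\in\Omega_+$, the matrix generalized inverse Gaussian law $\mathrm{MGIG}(\lambda,a,b)$ has density proportional to
$$
(\det x)^{\lambda-\frac{r+1}2}\,e^{-\langle a,x\rangle-\langle b,x^{-1}\rangle}\,\mathbf 1_{\Omega_+}(x).
$$

Independence properties of these laws go back to Matsumoto and Yor, \cite{MY}, and, for matrices, to \cite{LW00}. Croydon and Sasada, \cite{CS}, gave them a dynamical meaning: they are the detailed balance conditions which produce stationary solutions of discrete Korteweg de Vries (KdV) equations. The scalar map involved is the Yang-Baxter map $H_{III,B}^{(\alpha,\beta)}$ of \cite{SU}. Letac and Weso{\l}owski found its matrix version.

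\begin{theorem}\cite{LW24}\label{IP}
For $\alpha,\beta>0$ the map
$$
\phi(x,y)=\left(y(I+\alpha xy)^{-1}(I+\beta xy),\;x(I+\beta yx)^{-1}(I+\alpha yx)\right)
$$
is an involution of $\Omega_+^2$. It sends $\mathrm{MGIG}(\lambda,\alpha a,b)\otimes\mathrm{MGIG}(\lambda,\beta b,a)$ to $\mathrm{MGIG}(\lambda,\alpha b,a)\otimes\mathrm{MGIG}(\lambda,\beta a,b)$.
\end{theorem}

Letac, Piccioni and Weso{\l}owski, \cite{LPW}, proved that $\phi$ is a Yang-Baxter map and that, among smooth positive densities, it preserves independence only for these laws. These results identify equilibria of a matrix lattice system. Our subject is the long time behaviour of that system in equilibrium.

\bigskip
Fix $\lambda\in\R$ and distinct $\alpha,\beta>0$, and put $\mu_\gamma=\mathrm{MGIG}(\lambda,\gamma I,I)$, so that $\phi$ preserves $\mu_\alpha\otimes\mu_\beta$. For $z\in\Z^2$ attach a matrix $X_z$ to the edge between $z$ and $z+(1,0)$, and a matrix $Y_z$ to the edge between $z$ and $z+(0,1)$. The lattice equation is
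\begin{equation}\label{lat}
\left(X_{z+(0,1)},\,Y_{z+(1,0)}\right)=\phi(X_z,Y_z),\qquad z\in\Z^2.
\end{equation}
Edges are oriented rightwards and downwards, and a \emph{path} always follows this orientation. On the staircase path through the points $(n,-n)$, $(n+1,-n)$, $n\in\Z$, put independent matrices, with law $\mu_\alpha$ on horizontal edges and $\mu_\beta$ on vertical ones. Then \eqref{lat} determines all other edges. Flipping corners one at a time, we see that the matrices along any path are independent with these same laws. Thus the field is stationary, cf. \cite{CS}. It is also \emph{isotropic}: its law does not change when all matrices are conjugated by one orthogonal matrix.

To an edge which starts at $z$ and carries the matrix $x$ we assign
$$
\fe=\tfrac12\left(\gamma x+x^{-1}\right),\qquad \fo=\tfrac12\left(\gamma x-x^{-1}\right),\qquad \fs=(-1)^{z_1+z_2}\fo,
$$
where $\gamma=\alpha$ for horizontal and $\gamma=\beta$ for vertical edges. The \emph{energy} $\fe$ and the \emph{staggered charge} $\fs$ are conserved, see Section \ref{lax}. That is, they are the increments of height functions $H,S:\Z^2\to\Omega$ with $H(0)=S(0)=0$. The values $H(z)$ and $S(z)$ are the total currents across the segment from $0$ to $z$.

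By isotropy there are $m_\gamma,\chi_\gamma>0$ such that, under $\mu_\gamma$, we have $\E\fe=m_\gamma I$ and $\Var\langle \hat h,\fe\rangle=\chi_\gamma|\hat h|^2$, $h\in\Omega$. Set
$$
m(z)=m_\alpha z_1-m_\beta z_2,\qquad \chi(z)=\chi_\alpha z_1-\chi_\beta z_2,\qquad \Delta=m_\alpha\chi_\beta-m_\beta\chi_\alpha .
$$

\bigskip
Our first result gives the scaling limit of $S$ near the direction $\xi=(m_\beta,m_\alpha)$. For a Brownian motion $B$ in $\Omega$ let $G_t(\zeta)$ be its \emph{development}, that is, the solution of the Stratonovich equation
$$
\dd G_t=\zeta\,G_t\circ \dd B_t,\qquad G_0=I.
$$
It is entire in $\zeta$ and satisfies $G_t(\zeta)G_t(-\zeta)^T=I$. In particular it is unitary for imaginary $\zeta$. We write $\tilde f(p)=\int e^{ipx}f(x)\,\dd x$.

\begin{theorem}\label{diff}
For $x\in\R$ and $t\ge0$ let $z_N(x,t)=\lfloor Nt\xi+(\sqrt N x/m_\alpha,0)\rfloor$. Then
$$
\left(N^{-1/2}H(z_N(0,t)),\;N^{-1/4}S(z_N(x,t))\right)\longrightarrow\left(B_t,\,\mathcal S(x,t)\right)
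$$
in finite dimensional distributions, and all moments converge. Here $B$ is a Brownian motion in $\Omega$ with $\Var\langle h,B_1\rangle=\sigma(\tr h)^2+|\Delta|\,|\hat h|^2$ for some $\sigma\ge0$, and
\begin{equation}\label{limit}
\langle h,\mathcal S(x,t)\rangle=\int_\R\langle k_{x,t,h},\dd W\rangle,\qquad
\tilde k_{x,t,h}(p)=\frac{e^{ipx}\,G_t(\frac{ip}2)\,h\,G_t(\frac{ip}2)^T-h}{ip},
\end{equation}
where $W$ is a two-sided Brownian motion in $\Omega$, independent of $B$, with $\Var\langle h,W(1)\rangle=\frac12|h|^2$.

In particular, if $|h|=1$ and $h$ is scalar or traceless, then for a standard normal $Z$
\begin{equation}\label{heat}
N^{-1/2}\Var\langle h,S(z_N(x,t))\rangle\longrightarrow\tfrac12\,\E\big|x+\sqrt{2Dt}\,Z\big|,
\end{equation}
with $D=\frac\sigma2+\frac{(r+2)(r-1)}{4r}|\Delta|$ or $D=\frac\sigma2+\frac{r^2+2r-4}{8r}|\Delta|$, respectively.
\end{theorem}

The second difference of $\Var\langle h,S\rangle$ is twice the two-point function of $\fs$, and the second derivative in $x$ of the limit in \eqref{heat} is the heat kernel. So \eqref{heat} derives the heat equation for the correlations from the deterministic dynamics \eqref{lat}. Formula \eqref{limit} is the Fourier solution of the Stratonovich equation $\dd\mathcal S=\frac12(\dd B\,\partial_x\mathcal S+\partial_x\mathcal S\,\dd B)$ with $\mathcal S(\cdot,0)=W$. If $B$ were scalar, it would give the iterated Brownian motion $W(x+B_t)$.

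\bigskip
The traceless energy, which has no scalar counterpart, behaves differently. Its current, with the projection on the conserved quantity removed, is $j_z=\chi_\beta\hat\fe(X_z)-\chi_\alpha\hat\fe(Y_z)$. The corresponding Green-Kubo sum is
$$
\kappa_N=\frac1{N^2}\,\E\Big|\sum_{0\le z_1,z_2<N}j_z\Big|^2=\sum_{z\in\Z^2}\Big(1-\frac{|z_1|}N\Big)_+\Big(1-\frac{|z_2|}N\Big)_+\E\langle j_0,j_z\rangle .
$$
It is bounded for normal transport, and of order $N$ for ballistic transport (positive Drude weight). Let $\kappa_N'$ be the same sum for the staggered current $j_z'=m_\beta\fs(X_z)-m_\alpha\fs(Y_z)$, defined by the first of the two expressions.

\begin{theorem}\label{super}
We have $\kappa_N'=O(1)$ and $\kappa_N=o(N)$. If $\Delta\ne0$, then there is $c>0$ such that
$$
\kappa_N\ge c\sqrt N\qquad\mbox{for all large }N.
$$
For given $r,\lambda,\alpha$, the condition $\Delta\neq0$ holds for all $\beta$ outside a discrete subset of $(0,\infty)$.
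\end{theorem}

We expect $\sqrt N$ to be the true order of $\kappa_N$, but we do not prove a matching upper bound. Theorems \ref{diff} and \ref{super} are proved in Sections 2 and 3.

\bigskip
Both proofs need a central limit theorem in directions which no path follows. It turns out that the independence property alone implies it, without integrability or any mixing assumption. Put $l_u(z)=uz_1-(1-u)z_2$.

\begin{theorem}\label{clt}
In \eqref{lat} let $\phi$ be any bimeasurable bijection which preserves a product probability measure $\mu\otimes\mu'$. Let $f\in L^2(\mu)$ and $g\in L^2(\mu')$ be real and centred, with $f(x)+g(y)$ invariant under $\phi$. Let $F$ be the height function with increments $f(X_z)$, $g(Y_z)$ and $F(0)=0$.

Then there is a finite measure $\nu$ on $[0,1]$ such that the finite dimensional distributions and the covariances of $N^{-1/2}F(\lfloor Nz\rfloor)$, $z\in\R^2$, converge to those of the centred Gaussian field $\mathcal F$ with $\mathcal F(0)=0$ and
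\begin{equation}\label{chen}
\E\left(\mathcal F(z)-\mathcal F(z')\right)^2=\int|l_u(z-z')|\,\nu(\dd u).
\end{equation}
Several such height functions have a jointly Gaussian limit. They are asymptotically independent of the edges at distance $o(N)$ from the origin.
\end{theorem}

This theorem is proved in the Appendix.

\section{{\bf DIFFUSIVE LIMIT AND ITS PROOF}}
A bar denotes centring. For random quantities, $O(\cdot)$ refers to every norm $\|\cdot\|_q$ of $L^q$, $q<\infty$. Matrices of size $2r$ are split into four $r\times r$ blocks. We put $\Sigma=\diag(I,-I)$ and $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, and $x\Sigma$, $xJ$ denote blockwise products.

\begin{proof}[Proof of Theorem \ref{diff}]
We proceed in eight steps.

\subsection{Moments of an edge and of a cell.}
For $h\in\Omega$ let $h\cdot x=\frac12(hx+xh)$ and $\partial_hf(x)=\frac{\dd}{\dd t}f(e^{th/2}xe^{th/2})|_{t=0}$. Then $\partial_h\fe=h\cdot\fo$ and $\partial_h\fo=h\cdot\fe$. This flow preserves the measure $(\det x)^{-\frac{r+1}2}\dd x$, with respect to which $\mu_\gamma$ has density proportional to $(\det x)^\lambda e^{-2\tr\fe}$. Hence, for polynomials $f$ in $x$ and $x^{-1}$,
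$$
\E\,\partial_hf=2\,\E\left[f\,\langle h,\fo-\tfrac\lambda2I\rangle\right].
$$
Taking for $f$ the functions $1$, $\langle g,\fo\rangle$ and $\langle g,\fe\rangle$ we get
\begin{equation}\label{mom}
\E\fo=\tfrac\lambda2I,\qquad \E\langle g,\bar\fo\rangle\langle h,\bar\fo\rangle=\tfrac{m_\gamma}2\langle g,h\rangle,\qquad \E\langle g,\fe\rangle\langle h,\bar\fo\rangle=\tfrac\lambda4\langle g,h\rangle .
\end{equation}
For traceless $g\ne0$, the choice $f=\langle g,\fe\rangle\langle h,\bar\fo\rangle$ gives $\E\langle g,\fe\rangle\langle h,\bar\fo\rangle^2=\frac14(m_\gamma+2\chi_\gamma)\langle h,g\cdot h\rangle$. Expanding $\langle g,\bar\fo^2\rangle=\langle\bar\fo,g\cdot\bar\fo\rangle$ in an eigenbasis of $h\mapsto g\cdot h$, we obtain
\begin{equation}\label{third}
\E\langle g,\fe\rangle\langle g,\bar\fo^2\rangle=c_g\,(m_\gamma+2\chi_\gamma),
\end{equation}
where $4c_g>0$ is the sum of the squared eigenvalues.

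A \emph{cell} is a pair of consecutive edges of a path. Let $\be$ and $\bs$ be the sums of $\fe$ and $\fs$ over a cell, and write $\E\be=\bm I$. The signs in $\fs$ alternate along a path, so \eqref{mom} yields
\begin{equation}\label{cell}
\E\bs=0,\qquad \be\mbox{ and }\bs\mbox{ are uncorrelated}.
\end{equation}

\subsection{A Lax representation.}\label{lax}
Let $(u,v)=\phi(x,y)$ and $w=(I+\beta xy)^{-1}(I+\alpha xy)$. Then $u=yw^{-1}$ and $v=wx$, whence
$$
uv=yx,\qquad u^{-1}+\beta v=\alpha x+y^{-1},\qquad \alpha u+v^{-1}=x^{-1}+\beta y .
$$
These identities say that $\ell_\beta(y)\ell_\alpha(x)=\ell_\alpha(u)\ell_\beta(v)$ for $\ell_\gamma(x)=\left(\begin{smallmatrix}\ep\gamma x&I\\I&\ep x^{-1}\end{smallmatrix}\right)$ and all $\ep\in\mathbb C$. For small $\ep$ attach to each edge the matrix
$$
L=\frac{I+\ep K}{\sqrt{1-\gamma\ep^2}},\qquad K=\fe\Sigma+\fs J=\begin{pmatrix}\fe&\fs\\-\fs&-\fe\end{pmatrix}.
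$$
Let $\ell'$ be the conjugate of $\ell_\gamma(x)$ by $\left(\begin{smallmatrix}I&I\\I&-I\end{smallmatrix}\right)$. Then $I+\ep K$ equals $\Sigma\ell'$ if the edge starts at a point with $z_1+z_2$ even, and $\ell'\Sigma$ otherwise. So the products of $L$ along the two paths around a square agree. Consequently there are matrices $M(z,z')$, $z,z'\in\Z^2$, with $M(z,z')M(z',z'')=M(z,z'')$, which equal $L$ on each oriented edge. The first order term in $\ep$ shows that $H$ and $S$ are well defined and that
\begin{equation}\label{first}
\partial_\ep M(0,z)|_{\ep=0}=H(z)\Sigma+S(z)J .
\end{equation}

Put $V^\dagger=J^{-1}V^TJ$. We have $K^\dagger=-K$ and $K^2=\gamma I$. Also, exchanging the two block indices turns $K$ into $-K$. Therefore
\begin{equation}\label{sym}
M^{-1}=M^\dagger=\begin{pmatrix}M_{22}^T&-M_{12}^T\\-M_{21}^T&M_{11}^T\end{pmatrix},\qquad M_{22}(\ep)=M_{11}(-\ep),\qquad M_{21}(\ep)=M_{12}(-\ep).
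\end{equation}
Since $\fe\pm\fs\in\Omega_+$, the symmetric matrices $K\Sigma$ and $\Sigma K$ are positive definite. Moreover
$$
|1-\gamma\ep^2|\,L\Sigma L^*=(1+\gamma|\ep|^2)\Sigma+2(\re\ep)K\Sigma,
$$
and the same holds for $L^*\Sigma L$ with $\Sigma K$ in place of $K\Sigma$. So for $\re\ep\ge0$ a product $M$ along a path satisfies $M\Sigma M^*\ge c\Sigma$ and $M^*\Sigma M\ge c\Sigma$ with some $c\ge1$. In particular
\begin{equation}\label{pos}
M_{11}M_{11}^*-M_{12}M_{12}^*\ge I,\qquad M_{11}^*M_{11}-M_{21}^*M_{21}\ge I .
\end{equation}
For imaginary $\ep$ we have $M\Sigma M^*=\Sigma$.

The product over a cell is
\begin{equation}\label{Lcell}
\bL=I+\ep(\be\Sigma+\bs J)+O(|\ep|^2).
\end{equation}
On a fixed disc around $\ep=0$ it is analytic and bounded by a function of the cell which has all moments. This controls all Taylor remainders below.

\subsection{Products along a path.}
For the rest of this section $\ep=\zeta/\sqrt N$, where $\zeta$ stays in a bounded set. Consider a path of $O(N)$ cells. Let $(A_k,A_k')$ be the first block row of $\prod_{j\le k}e^{-\ep\bm_j}\bL_j$, and let $A_k''$ be its lower left block. We claim that, for $\re\zeta>0$,
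\begin{equation}\label{path}
\|A_k\|_q+\|A_k^{-1}\|_q\le C,\qquad \|A_k'\|_q+\|A_k''\|_q\le C\min\left\{1,\;N^{-1/4}(\re\zeta)^{-1/2}\right\}.
\end{equation}

We use the following elementary fact. Let $P_0=I$ and $P_k=P_{k-1}(D_k+\eta_k)$, where the $D_k$ are deterministic contractions. Suppose that, given the past, $\eta_k$ has mean at most $C/N$ and $q$-th moments at most $C_qN^{-q/2}$. Then $P_k=O(1)$ for $k=O(N)$. Indeed, $|P_k|^2\le|P_{k-1}|^2(1+\eta_k')$, where
$$
\eta_k'=\left(2\re\tr\left[(P_{k-1}D_k)^*P_{k-1}\eta_k\right]+|P_{k-1}\eta_k|^2\right)/|P_{k-1}|^2
$$
obeys bounds of the same kind. Hence $\E|P_k|^{2n}\le(1+C_n/N)\,\E|P_{k-1}|^{2n}$.

By \eqref{cell} and \eqref{Lcell} this applies to our product, with $D_k=\diag(I,\rho_kI)$ and $\rho_k=e^{-2\ep\bm_k}$. So all its blocks are $O(1)$. Solving the recursion for the upper right block gives
\begin{equation}\label{Ap}
A_k'=\sum_{j\le k}\rho_{j+1}\cdots\rho_k\left[\ep\left(A_{j-1}\bs_j-A_{j-1}'\bar\be_j\right)+O(N^{-1})\right].
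\end{equation}
We have $\sum_j|\rho_{j+1}\cdots\rho_k|\le C\sqrt N/\re\zeta$. With $d=N^{-1/4}(\re\zeta)^{-1/2}$, Burkholder's inequality then gives $\|A_k'\|_q\le C(d+d^2)$. Together with $A_k'=O(1)$ this is the claim for $A_k'$. Transposition reverses the product and changes the sign of $\fs$, so the same proof applies to $A_k''$.

By \eqref{pos}, $A_k$ is invertible and $R_k=A_k^{-1}A_k'$ is a contraction. We have $A_k=A_{k-1}T_k$ with
\begin{equation}\label{T}
T_k=e^{-\ep\bm_k}\left((\bL_k)_{11}+R_{k-1}(\bL_k)_{21}\right)=I+\ep(\bar\be_k-R_{k-1}\bs_k)+O(N^{-1}).
\end{equation}
The second inequality in \eqref{pos} gives $|\bL_{11}v|-|\bL_{21}v|\ge|v|/(2|\bL|)$ for $v\in\mathbb C^r$. So $|T_k^{-1}|\le C|\bL_k|$. Since $T^{-1}=I-(T-I)+T^{-1}(T-I)^2$, the elementary fact applies also to the transpose of $A_k^{-1}$. This proves \eqref{path}.

\subsection{The order of magnitude of $S$.}
Let $z_1+z_2$ be even, $|z|\le nN$ and $|m(z)|\le n\sqrt N$, where $n$ is a fixed integer. Put $w=(2nN,-2nN)$. There need not be a path from $0$ to $z$, but each of the two points lies on a path from $-w$ to $w$. For $\re\zeta>0$ set
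$$
u_z=M(z,w)\begin{pmatrix}I\\0\end{pmatrix},\qquad v_z=\begin{pmatrix}I&0\end{pmatrix}M(-w,z),\qquad \Theta=v_zu_z=M_{11}(-w,w).
$$
Since $M$ is symplectic, $\Pi=u_z\Theta^{-1}v_z$ is a projection whose range and kernel are Lagrangian. Hence $\Pi+\Pi^\dagger=I$. Multiplying this identity by $M(0,z)$ and using \eqref{sym}, we get
\begin{equation}\label{green}
M(0,z)=u_0\Theta^{-1}v_z+\left(u_z\Theta^{-1}v_0\right)^\dagger .
\end{equation}
Every factor here is controlled by \eqref{path}. The exponential normalizations combine to $e^{\pm\ep m(z)}$, which is bounded. Each off-diagonal block of either term contains a factor of type $A'$ or $A''$. By H\"older's inequality,
$$
\|M(0,z)\|_q\le C,\qquad \|M_{12}(0,z)\|_q+\|M_{21}(0,z)\|_q\le CN^{-1/4}|\re\zeta|^{-1/2}.
$$
By \eqref{sym} the same is true for $\re\zeta<0$. The singularity $|\re\zeta|^{-1/2}$ is integrable on circles around the origin. So Cauchy's formula gives, for every $\varrho>0$,
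\begin{equation}\label{tight}
\sup_{|\zeta|\le\varrho}|M_{11}(0,z)|=O(1),\qquad \sup_{|\zeta|\le\varrho}|M_{12}(0,z)|=O(N^{-1/4}).
\end{equation}
Now take the derivative at $\zeta=0$ and use \eqref{first}. Translations change $\fs$ at most by a sign, and a single edge contributes $O(1)$. We conclude that
\begin{equation}\label{Sbound}
S(z)-S(z')=O(N^{1/4})\qquad\mbox{if }\;|z-z'|=O(N)\;\mbox{ and }\;m(z-z')=O(\sqrt N).
\end{equation}

\subsection{The traceless energy moves rigidly.}\label{rigidsec}
By Theorem \ref{clt}, $N^{-1/2}\bar H(\lfloor Nz\rfloor)$ converges to a Gaussian field $\mathcal H$. The orthogonal group acts absolutely irreducibly on the traceless part of $\Omega$. So, by isotropy, the coordinates of $\hat{\mathcal H}$ in an orthonormal basis $(h_a)$ are independent of each other and of $\tr\mathcal H$, and they satisfy \eqref{chen} with one measure $\nu$. We show that $\nu$ is a point mass.

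Let $\Gamma_-$ and $\Gamma_+$ be the paths from $(0,N)$ to $(N,0)$ through $(0,0)$ and through $(N,N)$. The antisymmetric part of the coefficient of $\ep^2$ in $M_{11}$ shows that
\begin{equation}\label{area}
\sum_{i<j}[\hat\fe_i,\hat\fe_j]-\sum_{i<j}[\hat\fs_i,\hat\fs_j]
\end{equation}
has the same value on both paths. Here $i,j$ number the edges. Along each path the $\hat\fe_i$ are independent and centred, and so are the $\hat\fs_i$. Cut a path into $n$ pieces of length $O(N/n)$ and replace the variables by their sums over the pieces. By orthogonality, this changes each sum in \eqref{area} by at most $CN/\sqrt n$ in $L^2$.

For the second sum, cut $\Gamma_+$ and $\Gamma_-$ at points where $m$ takes the same values up to $O(1)$. By \eqref{Sbound} the sums over corresponding pieces differ by $O(N^{1/4})$. As $n$ is arbitrary, the values of the second sum on $\Gamma_\pm$ differ by $o(N)$ in $L^2$. Hence so do the values of the first sum. Letting $N\to\infty$ and then $n\to\infty$, we find that the L\'evy areas $\iint_{s<s'}[\dd\hat{\mathcal H}_s,\dd\hat{\mathcal H}_{s'}]$ along the two halves of the boundary of the unit square are equal.

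Identify $(x,u)\in\R\times[0,1]$ with the line $\{l_u=x\}$, and give the set of lines the measure $\dd x\,\nu(\dd u)$. By \eqref{chen} we may realize $\hat{\mathcal H}$ through independent white noises $w_a$ on this set: the increment of the $a$-th coordinate along a path is the $w_a$-measure of the lines which cross it. The two areas are then
$$
\sum_{a<b}[h_a,h_b]\iint \mathrm{sgn}_\pm(l,l')\,w_a(\dd l)\,w_b(\dd l'),
$$
where $\mathrm{sgn}_\pm$ records the order in which the respective half of the boundary meets the lines $l$ and $l'$. The two orders differ exactly when the lines intersect inside the square. As $r\ge2$, some $[h_a,h_b]$ is not zero. So such pairs of lines have measure zero, which forces $\nu$ to be a point mass.

The variances at $(1,0)$ and $(0,1)$ are $\chi_\alpha$ and $\chi_\beta$. Thus the right side of \eqref{chen} is $|\chi(z-z')|$, that is,
\begin{equation}\label{rigid}
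\hat{\mathcal H}(z)=\mathcal B(\chi(z)),
\end{equation}
where $\mathcal B$ is a standard two-sided Brownian motion in the traceless part of $\Omega$. Since $\chi(\xi)=-\Delta$, the process $B_t=\mathcal H(t\xi)$ is a Brownian motion of the form stated in the theorem. Also $\E H(z_N(0,t))$ is bounded, because $m(\xi)=0$.

\subsection{The limit of the diagonal block.}
Fix finitely many times $t$, including $0$. Let $z_t\in(2\Z)^2$ be within distance $2$ of $z_N(0,t)$, with $z_0=0$. By \eqref{tight}, Montel's theorem and Donsker's theorem, every subsequence has a further subsequence along which, jointly in law and locally uniformly,
$$
M_{11}(0,z_t)\to a_t(\zeta),\qquad N^{1/4}M_{12}(0,z_t)\to b_t(\zeta),
$$
$$
N^{-1/4}\left[S\big(z_t+(\lfloor\sqrt Nx/m_\alpha\rfloor,0)\big)-S(z_t)\right]\to W_t(x).
$$
We may also require that the rescaled $\bar H$ converges to $\mathcal H$, locally uniformly, on the horizontal axis and on the vertical lines through the $z_t$. The functions $a_t,b_t$ are entire. By \eqref{mom} each $W_t$ has the law of $W$. By the last assertion of Theorem \ref{clt}, $W:=W_0$ is independent of $\mathcal H$. It remains to express the limit through $W$ and $B$.

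Fix a real $\zeta>0$. Write $A(z)$ and $R(z)$ for $A_k$ and $R_k$ at the end of a path from $-w$ to $z$. By \eqref{path}, $R(z)=O(N^{-1/4})$. With $M=M(0,z_t)$, the identity $v_{z_t}=v_0M$ reads
\begin{equation}\label{row}
M_{11}+R(0)M_{21}=e^{\ep m(z_t)}A(0)^{-1}A(z_t),\qquad M_{12}+R(0)M_{22}=\left(M_{11}+R(0)M_{21}\right)R(z_t).
\end{equation}
So $a_t(\zeta)$ is the limit of $[A(0)^{-1}A(y)]\,[A(z_t)^{-1}A(y)]^{-1}$, where $y$ is the projection of $z_t$ on the horizontal axis. The two brackets are products of the factors \eqref{T} along a horizontal and a vertical segment. On such a segment
$$
T_k-I=\ep\bar\be_k+\ep^2\mathbf r_k-\ep R_{k-1}\bs_k+O(N^{-5/4}),
$$
where the $\mathbf r_k$ are i.i.d., do not depend on $\zeta$, and have a scalar mean by isotropy. The third terms sum to a martingale which tends to $0$ in $L^2$. Thus the partial sums of $T_k-I$ converge to the increment of $\zeta\mathcal H$ plus a scalar drift proportional to $\zeta^2$. They are sums of an $L^2$-bounded martingale and a process of bounded expected variation. For such integrators the solutions of a linear equation converge, jointly with the integrators, to the solution of the limiting It\^o equation, \cite[Theorem 5.4]{KP}. The It\^o-Stratonovich correction is again scalar and proportional to $\zeta^2$.

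Up to a deterministic factor $e^{c\zeta^2}$, each bracket therefore converges to the development of $\mathcal H$ along its segment. The scalar part of $\mathcal H$ factors out of both. By \eqref{rigid}, what is left are the developments of $\mathcal B$ over two intervals which have a common right end and start at $0$ and at $\chi(t\xi)$. Developments multiply under concatenation and are inverted by reversal of the path. Hence $a_t(\zeta)=e^{c_t\zeta^2}G_t(\zeta)$ with a real constant $c_t$, first for $\zeta>0$ and then, by analyticity, for all $\zeta$. Finally, \eqref{sym} and \eqref{tight} give $a_t(\zeta)a_t(-\zeta)^T=I$. So $c_t=0$ and $a_t=G_t$.

\subsection{The limit of the off-diagonal block.}
Define the holomorphic functions
$$
w_t^-(\zeta)=\int_{-\infty}^0e^{2\zeta x}\,\dd W_t(x),\quad\re\zeta>0,\qquad w_t^+(\zeta)=\int_0^\infty e^{2\zeta x}\,\dd W_t(x),\quad\re\zeta<0 .
$$
Let $\zeta>0$, and use \eqref{Ap} on the path from $-w$ to $z_t$ which goes first down and then right. The terms containing $A_{j-1}'$ and the remainders contribute $O(N^{-1/2})$. The terms with $j\le k_0=k-\lfloor N^{3/4}\rfloor$ are negligible. For $k_0\le j\le k$ we have $A_j-A_{k_0}=O(N^{-1/8})$ by \eqref{T}. Therefore
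$$
R(z_t)=\ep\sum_{k_0<j\le k}e^{-4\ep m_\alpha(k-j)}\bs_j+O(N^{-3/8}),\qquad\mbox{so that}\qquad N^{1/4}R(z_t)\to\zeta\, w_t^-(\zeta).
$$
By transposition, $R'(z)=M_{21}(z,w)M_{11}(z,w)^{-1}$ satisfies $N^{1/4}R'(z_t)\to-\zeta\,w_t^+(-\zeta)$. The identity $u_0=Mu_{z_t}$ gives
$$
M_{21}+M_{22}R'(z_t)=R'(0)\left(M_{11}+M_{12}R'(z_t)\right).
$$
Multiply this identity and the second one in \eqref{row} by $N^{1/4}$ and pass to the limit, using \eqref{sym}. For the entire function $\Psi(\zeta)=\zeta^{-1}b_t(\zeta)G_t(\zeta)^T$ we obtain
\begin{equation}\label{jump}
\Psi=G_t\,w_t^-\,G_t^T-w_0^-\quad\mbox{if }\re\zeta>0,\qquad\quad \Psi=w_0^+-G_t\,w_t^+\,G_t^T\quad\mbox{if }\re\zeta<0,
\end{equation}
first on the real half-axes and then by analyticity. By \eqref{first}, $\Psi(0)$ is the limit of $N^{-1/4}S(z_t)$.

\subsection{Identification of $\mathcal S$.}
As $\eta\downarrow0$, the function $p\mapsto w_t^-(\eta+\frac{ip}2)+w_t^+(-\eta+\frac{ip}2)$ converges, term by term and in the sense of distributions, to the Fourier transform $\omega_t$ of $\dd W_t$. Since $\Psi$ is continuous across the imaginary axis, \eqref{jump} gives
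$$
G_t(\tfrac{ip}2)\,\omega_t(p)\,G_t(\tfrac{ip}2)^T=\omega_0(p).
$$
Let $\mathcal U_t$ be the isometry of $L^2(\R;\Omega)$ which replaces $\tilde f(p)$ by $G_t(\frac{ip}2)\tilde f(p)G_t(\frac{ip}2)^T$. The last identity says that
\begin{equation}\label{noise}
\int\langle f,\dd W_t\rangle=\int\langle\mathcal U_tf,\dd W\rangle
\end{equation}
whenever $\tilde f$ is smooth with compact support. As $W$ is independent of $B$, both sides are continuous in $f$ for the $L^2$ norm. So \eqref{noise} holds for every $f\in L^2(\R;\Omega)$.

Let $\zeta\downarrow0$ in \eqref{jump}. In probability, $G_t(\zeta)-I$ is of order $\zeta$ and $w_t^-(\zeta)$ is of order $\zeta^{-1/2}$. Hence $w_t^-(\zeta)-w_0^-(\zeta)\to\Psi(0)$. Apply \eqref{noise} to $f=he^{2\zeta x}\mathbf 1_{x<0}$, for which $\tilde f(p)=h/(2\zeta+ip)$. By dominated convergence $\mathcal U_tf-f\to k_{0,t,h}$ in $L^2(\R;\Omega)$. So $\Psi(0)=\mathcal S(0,t)$. Next, \eqref{noise} with $\tilde f(p)=h(e^{ipx}-1)/(ip)$ gives $\Psi(0)+W_t(x)=\mathcal S(x,t)$. The law of the limit does not depend on the subsequence, which proves convergence. Moments converge by \eqref{Sbound} and because $\bar H(z)=O(|z|^{1/2})$.

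Finally, It\^o's formula gives $\E\,G_t(\frac{ip}2)hG_t(\frac{ip}2)^T=e^{-tp^2\mathcal D}h$, where $\mathcal Dh=\frac18\E(B_1^2h+2B_1hB_1+hB_1^2)$. Since
$$
\E B_1hB_1=\sigma h+|\Delta|\left(\left(\tfrac12-\tfrac1r\right)h+\tfrac12(\tr h)I\right),
$$
we have $\mathcal Dh=Dh$ in both cases of the theorem. By Plancherel's formula,
$$
\E\langle h,\mathcal S(x,t)\rangle^2=\frac1{2\pi}\int\frac{1-e^{-Dtp^2}\cos px}{p^2}\,\dd p=\tfrac12\,\E\big|x+\sqrt{2Dt}\,Z\big| .
$$
This proves \eqref{heat}.
\end{proof}

\section{{\bf SUPERDIFFUSION AND ITS PROOF}}
The lower bound rests on the following observation. A function $Q$ of $M((0,N),(N,0))$ can be evaluated on any path between these two corners. So its covariance with $H(z)-H(0,N)$, for any $z$ in the square, is an expectation over independent matrices. We find such a $Q$ which has a small variance and a large covariance with the current.

\begin{proof}[Proof of Theorem \ref{super}]
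We proceed in five steps, with $\Gamma_\pm$ as in Section \ref{rigidsec}.

\subsection{The upper bounds.}
Summing along rows and columns gives $\sum_{0\le z_1,z_2<N}j_z=\Lambda(\hat H)$, where
$$
\Lambda(F)=\sum_{n=0}^{N-1}\Big[\chi_\beta\big(F(N,n)-F(0,n)\big)+\chi_\alpha\big(F(n,N)-F(n,0)\big)\Big].
$$
The covariances of $N^{-1/2}\hat H$ on the square are bounded and converge. So $\kappa_N/N$ tends to the second moment of $\oint\hat{\mathcal H}\,\dd\chi$, taken around the unit square. This integral vanishes by \eqref{rigid}.

The coefficient of $\ep^2$ in $M_{12}$ is $\sum_{i<j}(\fe_i\fs_j-\fs_i\fe_j)$, so this sum is the same on $\Gamma_+$ and $\Gamma_-$. The partial sums of $\E\fs_i$ are bounded. Hence replacing each $\fe_i$ by its mean $m_iI$ changes the sum by at most $CN$ in $L^2$. After the replacement the sum is $\sum_im_i\big(S(0,N)+S(N,0)-S_i'-S_i''\big)$, where $S_i',S_i''$ are the values of $S$ at the ends of the $i$-th edge. Its values on $\Gamma_-$ and $\Gamma_+$ differ by $2\sum_zj_z'+O(N)$. Thus $\kappa_N'=O(1)$.

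\subsection{A conserved test variable.}
Fix a traceless $g\in\Omega$ with $|g|=1$, a smooth probability density $\psi$ with compact support in $(1,2)$, and $\delta\in(0,1]$. For $M=M((0,N),(N,0))$, taken at $\ep=i\theta$, set
$$
f(\theta)=\tr\left(g\,M_{11}M_{11}^*\right),\qquad Q=\int f\big(\delta y/\sqrt N\big)\,\psi(y)\,\dd y .
$$
On complex $2r\times2r$ matrices define $\mathcal LV=\bL V\bL^*$, $\mathcal ZV=\Sigma V-V\Sigma$ and $\varphi(V)=\tr(gV_{11})$. The operator $\mathcal Z$ is self-adjoint with eigenvalues $0,\pm2$. The projection $\mathcal P$ on its kernel keeps the two diagonal blocks. Let $\mathcal V$ be the space of matrices $\diag(c_1I,c_2I)$, and let $V_0=\diag(I,0)$. Any path between the two corners has $N$ cells, and by \eqref{cell} and \eqref{Lcell}
\begin{equation}\label{EL}
f(\theta)=\varphi(\mathcal L_1\cdots\mathcal L_NV_0),\qquad \E\mathcal L=e^{i\theta\bm\mathcal Z}+O(\theta^2).
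\end{equation}
Since $\bL\Sigma\bL^*=\Sigma$, for $V=\diag(c_1I,c_2I)$ we have
\begin{equation}\label{key}
\mathcal{PL}V-V=(c_1+c_2)\diag\left(\bL_{12}\bL_{12}^*,\bL_{21}\bL_{21}^*\right)=(c_1+c_2)\left[\theta^2\diag(\bs^2,\bs^2)+O(\theta^3)\right].
\end{equation}

\subsection{The variance of $Q$.}
We show that
\begin{equation}\label{Qvar}
\E Q^2\le C_\delta\,N^{-1/2}.
\end{equation}
Use a staircase path, whose cells are i.i.d. For $(\theta,\theta')=\delta(y,y')/\sqrt N$ we have
$$
\E f(\theta)f(\theta')=(\varphi\otimes\varphi)\,\mathcal K^N(V_0\otimes V_0),\qquad
\mathcal K=\E[\mathcal L(\theta)\otimes\mathcal L(\theta')]=\big(e^{i\theta\bm\mathcal Z}\otimes e^{i\theta'\bm\mathcal Z}\big)\big(1+N^{-1}\mathcal W\big).
$$
Here $\mathcal W=\mathcal W_N(y,y')$ is bounded in $C^2([1,2]^2)$, uniformly in $N$. Expand $\mathcal K^N$ according to the positions $t_1<\dots<t_n$ of the factors $\mathcal W$. Between consecutive factors insert the joint spectral projections of $\mathcal Z\otimes1$ and $1\otimes\mathcal Z$, with eigenvalues $\mathbf k_1,\dots,\mathbf k_{n-1}\in\{0,\pm2\}^2$. Put $\mathbf k_0=\mathbf k_n=0$. Since $\mathcal ZV_0=0$ and $\varphi\mathcal Z=0$, each term has the form
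$$
N^{-n}\,a(y,y')\exp\Big(\frac{i\delta\bm}{\sqrt N}\,(y,y')\cdot\mathbf u\Big),\qquad \mathbf u=\sum_{j=1}^n(\mathbf k_{j-1}-\mathbf k_j)\,t_j,
$$
where $a$ has $C^2$ norm at most $C^n$ for $n\ge1$. Integrating by parts twice, we see that its integral against $\psi(y)\psi(y')$ is at most $C^nN^{-n}(1+|\mathbf u|/\sqrt N)^{-2}$.

Suppose that some $\mathbf k_j\ne0$. Then one of the positions has a nonzero coefficient in $\mathbf u$. Summation over that position gives a factor at most $C\sqrt N$, and the other positions can be chosen in at most $N^{n-1}/(n-1)!$ ways. There are at most $9^n$ choices of the $\mathbf k_j$. So all these terms together contribute $O(N^{-1/2})$.

The remaining terms add up to $(\varphi\otimes\varphi)\,\mathcal K_0^N(V_0\otimes V_0)$, where $\mathcal K_0=(\mathcal P\otimes\mathcal P)\mathcal K$ has norm at most $1+C/N$. By \eqref{key}, for bounded $V,V'\in\mathcal V$,
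$$
\mathcal K_0(V\otimes V')=\E[\mathcal{PL}(\theta)V]\otimes\E[\mathcal{PL}(\theta')V']+O(N^{-2}).
$$
The main term belongs to $\mathcal V\otimes\mathcal V$ by isotropy. Hence $\mathcal K_0^N(V_0\otimes V_0)$ is within $O(1/N)$ of $\mathcal V\otimes\mathcal V$, on which $\varphi\otimes\varphi$ vanishes because $\tr g=0$. This proves \eqref{Qvar}.

\subsection{The covariance of $Q$ with the energy.}
In this step the constants in $O(\cdot)$ do not depend on $\delta$. Take the $k$-th cell of $\Gamma_+$ or $\Gamma_-$ and put $\eta=\langle g,\be_k\rangle$, a centred variable. By independence,
$$
\E[\eta f(\theta)]=\varphi\left(\mathcal E'\,\E[\eta\mathcal L_k]\,\mathcal E''V_0\right),
$$
where each of $\mathcal E'$, $\mathcal E''$ is a product of at most three powers $(\E\mathcal L)^n$ with $n\le N$.

As $n\theta^2\le4\delta^2$, \eqref{EL} gives $(\E\mathcal L)^n=e^{in\theta\bm\mathcal Z}+O(\delta^2)$. Also $(\E\mathcal L-1)/(i\theta\bm)=\mathcal Z+O(\theta)$, so $\E\mathcal L$ has a spectral projection $\mathcal P+O(\theta)$. Hence these powers commute with $\mathcal P$ up to $O(\theta)$. Using isotropy we conclude that
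$$
\varphi\,\mathcal E'=\varphi+O(\delta^2),\qquad \mathcal E''V_0=V+V',
$$
where $V\in\mathcal V$, $V=V_0+O(\delta^2)$, $\mathcal PV'=0$ and $V'=O(\theta)$.

By \eqref{cell}, up to $O(\theta^2)$ the operator $\E[\eta\mathcal L_k]$ is a constant times $\theta\,[g\Sigma,\,\cdot\,]$. This commutator vanishes on $\mathcal V$ and commutes with $\mathcal P$. Therefore $\E[\eta\mathcal L_k](V+V')=O(\theta^2)$ and $\mathcal P\,\E[\eta\mathcal L_k]V'=O(\theta^3)$, while $\mathcal P\,\E[\eta\mathcal L_k]V$ is given by \eqref{key}. Altogether
$$
\E[\eta f(\theta)]=\theta^2\left(\E\left[\eta\,\langle g,\bs_k^2\rangle\right]+O(\delta^2+\theta)\right).
$$
By \eqref{third}, the expectation on the right is $c_g$ times the increment of the linear form $m+2\chi$ over the cell.

Now sum over cells and integrate in $y$. By \eqref{Qvar}, a left-over single edge contributes $o(1)$. So, uniformly in $z\in\Gamma_+\cup\Gamma_-$,
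$$
\E\big[\langle g,H(z)-H(0,N)\rangle\,Q\big]=\frac{c'\delta^2}N\,(m+2\chi)\big(z-(0,N)\big)+O(\delta^4)+o(1),
$$
where $c'=c_g\int y^2\psi(y)\,\dd y>0$. The functional $\Lambda$ vanishes on constants and on $\chi$, and $\Lambda(m)=N^2\Delta$. Thus
$$
\E\big[\langle g,\Lambda(\hat H)\rangle\,Q\big]=N\left(c'\delta^2\Delta+O(\delta^4)+o(1)\right).
$$
If $\Delta\neq0$, fix $\delta$ so small that the absolute value of this is at least $c''N$, $c''>0$, for large $N$. The Cauchy-Schwarz inequality and \eqref{Qvar} give $\E|\Lambda(\hat H)|^2\ge cN^{5/2}$, that is, $\kappa_N\ge c\sqrt N$.

\subsection{The condition $\Delta\ne0$.}
The function $\gamma\mapsto\chi_\gamma/m_\gamma$ is positive and real analytic on $(0,\infty)$. It suffices to show that it is not constant. Since $\fe\ge\sqrt\gamma I$, we have $m_\gamma\ge\sqrt\gamma$ and
$$
|\hat\fe|\le\tr(\fe-\sqrt\gamma I)=\sqrt\gamma\,\vartheta(\sqrt\gamma\,x),\qquad\mbox{where}\quad \vartheta(y)=\tfrac12\tr(y+y^{-1}-2I).
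$$
The matrix $y=\sqrt\gamma\,x$ has density proportional to $(\det y)^{\lambda-\frac{r+1}2}e^{-2\sqrt\gamma\,\vartheta(y)}$. The function $\vartheta$ has a unique and nondegenerate minimum, $\vartheta(I)=0$. By Laplace's method $\gamma\,\E\vartheta(y)^2$, and so $\chi_\gamma$, stays bounded as $\gamma\to\infty$. Hence $\chi_\gamma/m_\gamma\to0$.
\end{proof}

\section{{\bf BIBLIOGRAPHICAL COMMENTS AND OPEN PROBLEMS}}
Stationary fields of type \eqref{lat} and their Burke property come from \cite{CS}, where ergodicity of scalar KdV-type models is also studied. The L\'evy-Chentsov field was connected with hard rods in \cite{FFGS}, and diffusive fluctuations of hard rods were obtained in \cite{FO}. For the Toda lattice, Gaussian current fluctuations with an explicit covariance were proved by Aggarwal and Nicoletti, \cite{AN}. Theorem \ref{clt} needs no spectral theory of the particular model, but it describes $\nu$ only abstractly. The operator $A$ in its proof is a version of the hydrodynamic projection, developed rigorously for two-point functions by Doyon, \cite{D2}. The averaging step \eqref{zeno} is familiar from the quantum Zeno effect, \cite{FLP}, and the passage to Fourier variables follows the theory of quantum walks, \cite{GJS}.

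\bigskip
Non-Gaussian currents of order $t^{1/4}$ were computed exactly for a charged single-file cellular automaton in \cite{KSPIP} and explained hydrodynamically in \cite{YK}. There a frozen charge profile is displaced by a Gaussian amount. In Theorem \ref{diff} the displacement is a matrix, and the translation is replaced by the Fourier multiplier $\mathcal U_t$. Formula \eqref{green} is a finite volume form of the classical expression of a transfer matrix through Weyl solutions.

\bigskip
Bounding transport coefficients from below by means of quadratic, almost conserved quantities is an idea of Prosen, \cite{P}. Doyon, \cite{D1}, extended it to superdiffusion under additional clustering assumptions. Our variable $Q$ is, to leading order, a quadratic form in $\fs$, but it is exactly conserved, which is why no such assumption is needed. The growth $\sqrt N$ is what mode coupling theory, \cite{Sp}, predicts when a current contains the square of a diffusive field; here $\Delta$ is the strength of that coupling. For harmonic chains with conservative noise this growth was proved in \cite{BBO}. Superdiffusion in another Yang-Baxter lattice with a non-abelian symmetry was observed numerically in \cite{KrP}.

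\bigskip
Several questions remain open.
\begin{enumerate}
\item Is $\kappa_N=O(\sqrt N)$? Mode coupling also suggests that $\hat H(\lfloor N\chi_\beta\rfloor,\lfloor N\chi_\alpha\rfloor)$ is of order $N^{1/3}$. By \eqref{rigid} it is $o(N^{1/2})$.
\item Find the measure $\nu$ of $\tr H$, and with it the constant $\sigma$. Is $\chi_\gamma/m_\gamma$ strictly decreasing? If so, the exceptional set in Theorem \ref{super} consists only of $\beta=\alpha$.
\item We treated $a=b=I$, to which $a=b=cI$ reduces by scaling. For general $a,b$ in Theorem \ref{IP} isotropy is lost, and we expect ballistic transport of the traceless energy. What is the crossover as $ab$ approaches a scalar matrix?
\end{enumerate}

\appendix
\section{{\bf Proof of Theorem \ref{clt}}}
\begin{proof}
Let $\mathcal G_z$ be the $\sigma$-field generated by the edges of all paths ending at $z$. The initial staircase consists of i.i.d. cells, the $n$-th one leading from $(n,-n)$ to $(n+1,-n-1)$. By \eqref{lat}, $\mathcal G_{(n,-n)}$ is generated by the cells with index less than $n$.

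\subsection*{Translations in Fourier variables}
Let $\tau$ and $T$ be the unitary operators induced on $L^2$ by the translations by $(1,-1)$ and $(1,0)$. Put $\mathfrak K=L^2(\mathcal G_{(1,-1)})\ominus L^2(\mathcal G_0)$. Every centred variable is an orthogonal sum $\sum_n\tau^nk_n$ with $k_n\in\mathfrak K$. We identify it with the function $p\mapsto\sum_ne^{inp}k_n$.

Let $\Pi$ be the conditional expectation given $\mathcal G_{(1,0)}$. As $\mathcal G_0\subset\mathcal G_{(1,0)}\subset\mathcal G_{(1,-1)}$, it is an orthogonal projection in $\mathfrak K$, and
$$
T\mathfrak K=L^2(\mathcal G_{(2,-1)})\ominus L^2(\mathcal G_{(1,0)})=(1-\Pi)\mathfrak K\oplus\tau\Pi\mathfrak K .
$$
So there is a unitary operator $U$ of $\mathfrak K$ with $Tk=(1-\Pi)Uk+\tau\Pi Uk$ for $k\in\mathfrak K$. Since $T$ commutes with $\tau$, the translation by $z\in\Z^2$ acts as multiplication by
$$
T_z(p)=e^{-ipz_2}\left(e^{ip\Pi}U\right)^{z_1+z_2}.
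$$
Let $q=F(1,-1)\in\mathfrak K$. Computing $F(z+(1,-1))$ in two ways gives
\begin{equation}\label{coc}
(e^{ip}-1)\,F(z)(p)=\left(T_z(p)-1\right)q .
\end{equation}
For $z=(1,0)$ we have $F(z)=\Pi q$, and letting $p\to0$ yields $Uq=q$.

\subsection*{Averaging}
Let $P$ be the orthogonal projection on $\ker(U-1)$, and let $A=P\Pi P$, so that $0\le A\le1$. Let $\nu$ be the spectral measure of $A$ at $q$. Fix $p\in\R$ and put $V=e^{ip\Pi/N}U$. We claim that
\begin{equation}\label{zeno}
V^nv-e^{ipnA/N}v\to0,
\end{equation}
uniformly for $n=O(N)$ and for $v$ in a compact subset of $\ker(U-1)$.

Let $n\ge0$ and $v_k=e^{ipkA/N}v$. Then $Vv_k-v_{k+1}=\frac{ip}N(1-P)\Pi v_k+O(N^{-2})$, and so
$$
V^nv-v_n=\frac{ip}N\sum_{k<n}V^{n-1-k}(1-P)\Pi v_k+O(N^{-1}).
$$
Cut the sum into blocks of a fixed length $l$. In each block take out a common power of $V$, replace the remaining factors $V$ by $U$, and freeze $v_k$. The total error is $O(l/N)$. The $v_k$ stay in a compact set, on which $\frac1l\sum_{j<l}U^j(1-P)\Pi$ tends to $0$ uniformly as $l\to\infty$, by von Neumann's ergodic theorem. This proves \eqref{zeno} for $n\ge0$. For $n<0$ apply it to $-n$ and the vector $e^{ipnA/N}v$.

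\subsection*{The central limit theorem}
Write $F(\lfloor Nz\rfloor)=\sum_n\tau^nk_n$ and put $k_z^N(x)=k_{\lfloor Nx\rfloor}$. By \eqref{coc}, the Fourier transform of this step function is
$$
\frac{T_{\lfloor Nz\rfloor}(p/N)-1}{ip}\,q .
$$
Since $Uq=q$, its norm is at most $C\min\{1,1/|p|\}$. By \eqref{zeno} it converges to $(e^{ip\,l_A(z)}-1)q/(ip)$, where $l_A(z)=z_1A-z_2(1-A)$. Hence $k_z^N$ converges in $L^2(\R;\mathfrak K)$ to a limit $k_z$. By Plancherel's formula and the spectral theorem, $\|k_z-k_{z'}\|^2$ equals the right side of \eqref{chen}. This gives convergence of the covariances.

For real $k\in L^2(\R;\mathfrak K)$ put
$$
\mathcal I_N(k)=\sqrt N\sum_n\tau^n\int_{n/N}^{(n+1)/N}k(x)\,\dd x .
$$
Then $\|\mathcal I_N(k)\|_2\le\|k\|$ and $N^{-1/2}F(\lfloor Nz\rfloor)=\mathcal I_N(k_z^N)$. Conditioning on the cells $-l,\dots,0$ maps $\mathfrak K$ into itself. So the functions with finitely many steps, whose values depend on finitely many cells, are dense in $L^2(\R;\mathfrak K)$. For such a $k$, the central limit theorem for finitely dependent sequences shows that $\mathcal I_N(k)$ is asymptotically $\mathrm N(0,\|k\|^2)$. Deleting the terms with $|n|=o(N)$ changes it by $o(1)$ in $L^2$ and makes it independent of the edges at distance $o(N)$ from the origin. By density, asymptotic normality and asymptotic independence hold for every $k$. Since $\mathcal I_N$ is linear, the Cram\'er-Wold device gives the joint convergence, for several points $z$ and for several conservation laws.
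\end{proof}
\end{document}
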